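# Tracking a changing world: rational inattention with Lévy shocks and general losses

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision-maker tracks a state with independent and stationary increments. She pays a fixed cost for each update and a Shannon cost for its content. I solve the long run problem for every continuous loss of power growth and every Lévy process with the matching moment. It reduces to a static choice of one density and one waiting time. Unless shocks are singular, every optimal policy approaches the solutions of this static problem from every prior. Without fixed costs, the density solves a strictly convex program, which is a Schrödinger ground state problem when the state is Brownian. In the stationary regime the optimal action then has the same increments in law as the state, whatever the loss and the price of information. In discrete time, the method gives a single-letter formula for the causal rate-distortion function of a non-Gaussian random walk.

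## 1 Introduction

A firm's ideal price moves all the time, and finding out where it stands takes effort. How should the firm spend this effort, and what do its prices then look like?

Two cases are well understood, and their answers disagree. With quadratic losses and Gaussian shocks, the firm runs a Kalman filter and its price moves continuously. With a binary state, Barilla (2025) shows that learning either stops or becomes cyclical, and that long run actions change only by rare jumps once fixed costs vanish. He offers this as an explanation of lumpy adjustment. Static models point the same way, since they often produce discrete actions away from the Gaussian case. One may therefore suspect that smooth adjustment is an accident of the Gaussian benchmark.

Settling the matter requires a dynamic solution with a continuum of states and without Gaussian beliefs. The state variable is then a whole density. This paper provides such a solution for the standard tracking problem, in which the state is a Lévy process in $\mathbb R^d$ and the loss depends on the gap between state and action. The shocks may be diffusive, lumpy, skewed or heavy-tailed, and the loss need not be symmetric or convex (Section 2).

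First, I reduce the problem to a static one (Theorem 1). A belief that has aged is an average of translates of itself. The decision-maker can therefore always restore the shape of her last posterior, at a new location. It is optimal to do this forever, with a shape and a waiting time that minimize an explicit function.

Second, I show that these cycles describe all long run behavior (Theorem 2). From any prior and under any optimal policy, posteriors and waiting times converge almost surely to the set of optimal cycles. Learning never stops, and there are no learning traps.

Third, I solve the limit as fixed costs vanish (Theorem 3). The shape is unique and solves a convex program. In the stationary regime, the optimal action is a Lévy process with the same increments in law as the state. When shocks have an exponential moment, no other policy is optimal. Thus a Brownian state produces Brownian actions under every loss function. In this environment, inattention generates lumpy actions only when the shocks are themselves lumpy.

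Lastly, I draw implications for price setting (Section 6) and treat the standard discrete-time model (Theorem 4).

### Related Literature

Dynamic rational inattention begins with Sims (2003), and fixed observation costs are studied by Reis (2006). Analytical solutions with a continuum of states rely on quadratic losses and Gaussian shocks (Maćkowiak, Matějka and Wiederholt, 2018; Afrouzi and Yang, 2021; Miao, Wu and Young, 2022; and, with precision costs, Davies, 2026). In that case, the equality of laws in Theorem 3 is a familiar property of the steady state Kalman filter. Steiner, Stewart and Matějka (2017) and Miao and Xing (2024) characterize dynamic discrete choice. Matějka (2016) and Jung et al. (2019) obtain discrete actions in static problems.

The closest paper is Barilla (2025). I take from it the combination of fixed and variable costs, the accounting of values net of entropy, belief cycles, and the virtual flow payoff. My cycles generalize those of his symmetric problems. His convergence argument uses the order on $[0,1]$ and has no counterpart here.

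The idea that a static bound is attained on a set of posteriors that the dynamics preserve appears in Barilla's Theorem 5, and in the absorbing sets of Lehrer and Shaiderman (2021) for finite chains. The posterior approach to costs follows Caplin, Dean and Leahy (2022).

In information theory, the causal rate-distortion function is known for Gauss–Markov sources (Gorbunov and Pinsker, 1974). For non-Gaussian noise, Kostina and Hassibi (2019) combine the lower bound of Shannon (1959) with the entropy power inequality, and obtain bounds that are tight at high rates. Theorem 4 gives the exact value for random walks at every rate.

Several tools are classical. They include Doeblin's minorization, the concavity of entropy along a random walk (Kaimanovich and Vershik, 1983), and the link between entropy growth and Fisher information (Stam, 1959; Mayer-Wolf and Zakai, 1984). Minimizing Fisher information leads to Schrödinger equations in robust statistics (Huber, 1981). Hébert and Woodford (2021) use Fisher information as a primitive cost, whereas here it arises from Shannon costs.

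## 2 Model

**Environment and decision problem.** At each $t\ge0$, a decision-maker (DM) chooses $a_t\in\mathbb R^d$ and suffers the unobserved loss $L(\theta_t-a_t)$. A belief $q$ about the current state yields the indirect loss
$$\ell(q):=\min_a\int L(x-a)\,q(dx).$$
Write $q^a$ for the translate of $q$ by $a$, so that $q*m=\int q^a\,m(da)$. I identify beliefs with their densities when these exist, and $\|\cdot\|$ is the $L^1$ norm.

**State transitions.** The state is $\theta_t=\theta_0+Z_t$. Here $Z$ is a Lévy process independent of $\theta_0$, with Gaussian covariance $\Sigma$ and Lévy measure $\Pi$. Let $\nu_t$ be the law of $Z_t$. Without new information, a belief $q$ becomes $q*\nu_t$ after a time $t$. The following assumption holds throughout.

**Assumption 1.** *$Z$ is not deterministic, and $L$ is continuous and nonnegative. For some $\beta,K>0$,*
$$K^{-1}|x|^\beta-K\le L(x)\le K(1+|x|^\beta)\qquad\text{and}\qquad \mathbb E|Z_1|^\beta<\infty .$$

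Say that $Z$ *has an exponential moment* if $\mathbb Ee^{\varepsilon|Z_1|}<\infty$ for some $\varepsilon>0$. This is assumed only where stated.

Let $M(q):=\int|x|^\beta dq$. Let $H(q):=-\int q\log q$ be the entropy, equal to $-\infty$ if $q$ has no density. The prior $p$ belongs to
$$\mathcal P:=\{q: M(q)<\infty,\ H(q)>-\infty\}.$$

**Information acquisition and beliefs.** An experiment at belief $p$ is a distribution $F$ over posteriors with mean $p$. Denote the set of these by $\mathcal B(p)$.

Set $t_0=0$ and $q_0=p$. After her $n$-th update the DM has information $\mathcal F_n$ and belief $q_n$. She chooses a waiting time $\tau_n\in[0,\infty]$ and an experiment $F_{n+1}\in\mathcal B(q_n*\nu_{\tau_n})$. At $t_{n+1}=t_n+\tau_n$ she draws $q_{n+1}\sim F_{n+1}$. Between updates her belief is $P_t=q_n*\nu_{t-t_n}$.

**Information costs.** Each update costs $\kappa+C(F)$. The variable part is $\omega>0$ times mutual information. With $\mathrm{KL}$ denoting relative entropy, and for $F\in\mathcal B(p)$ with $p\in\mathcal P$,
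$$C(F):=\omega\int \mathrm{KL}(q\|p)\,F(dq)=\omega\Big(H(p)-\int H\,dF\Big).$$
The fixed cost $\kappa$ is strictly positive until Section 5.

**Optimal information acquisition problem.** Given a discount rate $r>0$, the DM solves
$$V(p):=\inf\ \mathbb E\Big[\int_0^\infty e^{-rt}\ell(P_t)\,dt+\sum_{n\ge1}e^{-rt_n}\big(\kappa+C(F_n)\big)\Big].$$

## 3 Characterization of optimal policies

### 3.1 Belief cycles

The starting point is the identity $q*\nu_T=\int q^z\,\nu_T(dz)$. It says that the belief held after waiting for a time $T$ can be split into translates of the belief held before.

**Definition 1.** The *belief cycle* with shape $q\in\mathcal P$ and period $T$ is the following policy. At a belief $q^a$, wait for a time $T$. Then run the experiment whose posterior is $q^{a+z}$, with $z\sim\nu_T$.

Each update in the cycle acquires the information
$$I_T(q):=H(q*\nu_T)-H(q).$$
This is the mutual information between $Z_T$ and $X+Z_T$, where $X\sim q$ is independent of $Z$.

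The experiment has a simple implementation. Suppose the last posterior was $q^a$ and the current gap is $y=\theta-a$. The DM receives a recommended revision $z$ with law
$$k(dz\mid y):=\frac{q(y-z)\,\nu_T(dz)}{(q*\nu_T)(y)}.\tag{1}$$
The revision is thus a random draw from the conditional law of the latest shock given the gap. The pair $(y,z)$ has the law of $(X+Z_T,Z_T)$. Hence the new gap $y-z$ has law $q$ and is independent of $z$, as required.

### 3.2 Optimal policies

Starting from $q$, the cycle costs $\Psi(q,T)+\omega H(q)$, where
$$\Psi(q,T):=\frac{\int_0^Te^{-rs}\ell(q*\nu_s)\,ds+e^{-rT}\big(\kappa+\omega I_T(q)\big)}{1-e^{-rT}}-\omega H(q).$$
The value $T=\infty$ stands for never updating. Let $W$ be the infimum of $\Psi$ over $\mathcal P\times(0,\infty]$. Call the minimizers *optimal cycles*, and their shapes *optimal shapes*.

**Theorem 1.** *An optimal policy exists from every prior in $\mathcal P$. Moreover:*

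1. *Optimal cycles exist, and all have finite periods. For all but countably many $\kappa$, they all have the same period.*
2. *For every $p\in\mathcal P$, $V(p)\ge W+\omega H(p)$. Equality holds if and only if $p$ is an optimal shape.*
3. *If $(q,T)$ is an optimal cycle, following it is optimal from every translate of $q$.*

The proof is in Appendix B.1. At an update, the DM would like to move to the posteriors with the lowest net cost $V-\omega H$. Usually Bayes plausibility prevents this. Here, if one posterior has the lowest net cost, so do all its translates, and the passage of time produces exactly an average of these. Once she reaches this set, she never has to leave it.

This also explains the contrast with static problems. Shannon's lower bound is attained when the prior is a mixture of translates of the ideal error distribution. An exogenous prior rarely has this form. In a stationary dynamic problem, the prior has this form by construction.

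For a given period and a given path of actions within the period, the objective is strictly convex in $q$. If $L$ is a positive definite quadratic form, $\ell(q*\nu_s)-\ell(q)$ does not depend on $q$. The optimal cycle is then unique up to translation for all but countably many $\kappa$, whatever the shocks.

## 4 Dynamics of information acquisition

Theorem 1 does not say that the DM ever reaches a cycle. She could instead maintain a worse shape forever, and discounting might make this attractive. The next result rules this out, under a condition ensuring that shocks blur all fine detail of a belief.

**Assumption 2.** *$\Sigma$ is nonsingular, or $\Pi$ has a nonzero absolutely continuous part.*

This covers nondegenerate jump-diffusions and compound Poisson processes with a jump density. It excludes shocks confined to a lattice, under which anything known about the state modulo the lattice stays known forever.

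**Theorem 2.** *Suppose Assumption 2 holds. For every prior in $\mathcal P$ and every optimal policy, almost surely:*

1. *Learning never stops: $\tau_n<\infty$ for all $n$.*
2. *Updates become cyclical:*
$$\inf\big\{\|q_n-q\|+|\tau_n-T|:\ (q,T)\text{ is an optimal cycle}\big\}\longrightarrow0 .$$
3. *Suppose also that the optimal cycle $(q,T)$ is unique up to translation and that $Z$ has an exponential moment. Then there are $\mathcal F_n$-measurable locations $A_n$ with $\|q_n-q^{A_n}\|\to0$, and the law of $A_{n+1}-A_n$ given $\mathcal F_n$ converges weakly to $\nu_T$.*

The proof, in Appendix B.2, follows the *excess cost*
$$U(q):=V(q)-\omega H(q)-W\ge0 .$$
Restoring the previous shape is always feasible, so $U(q_n)$ is a supermartingale.

To see why its limit is zero, note that convolution is symmetric: $q_n*\nu_\tau$ is also an average of translates of $\nu_\tau$. Under Assumption 2, a fixed fraction of $\nu_\tau$ consists of translates of a nearly optimal shape. Each update therefore offers a fixed chance of moving to that shape, and of keeping the current shape otherwise. Waiting too briefly to have this chance wastes the fixed cost.

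## 5 Vanishing fixed costs

### 5.1 The limit problem

**Belief processes.** Following Barilla (2025), let the DM choose a belief process when $\kappa=0$. This is a process $(P_t)$, càdlàg for the weak topology and adapted to some filtration $(\mathcal F_t)$, such that
$$\mathbb EP_0=p,\qquad \mathbb E[P_{t+s}\mid\mathcal F_t]=P_t*\nu_s .$$
Observing it on a grid of step $h$ gives a discrete policy, whose information cost is
$$C_h(P):=\omega\,\mathbb E\Big[\mathrm{KL}(P_0\|p)+\sum_{j\ge1}e^{-rjh}\,\mathrm{KL}\big(P_{jh}\,\|\,P_{(j-1)h}*\nu_h\big)\Big].$$
The total cost of $P$ is $\mathbb E\int_0^\infty e^{-rt}\ell(P_t)\,dt+\liminf_{h\downarrow0}C_h(P)$.

**Virtual flow loss.** Let $J(q):=\sup_{t>0}I_t(q)/t$. This is the rate at which information must be acquired to maintain the shape $q$. Define the Fisher information
$$\Phi_\Sigma(q):=\sup_{\varphi\in C_c^\infty(\mathbb R^d;\mathbb R^d)}\int\big[2\operatorname{tr}(\Sigma D\varphi)-\varphi^\top\Sigma\varphi\big]\,dq ,$$
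which equals $\int\nabla q^\top\Sigma\nabla q/q$ for smooth positive densities.

**Lemma 1.** *For $q\in\mathcal P$,*
$$J(q)=\lim_{t\downarrow0}\frac{I_t(q)}t=\frac12\Phi_\Sigma(q)+\int\mathrm{KL}(q^z\|q)\,\Pi(dz).$$

The counterpart of Barilla's virtual flow payoff is $f:=\ell+\omega J-r\omega H$, with $f=+\infty$ outside $\mathcal P$.

### 5.2 Optimal information acquisition with vanishing fixed costs

**Theorem 3.**

1. *The strictly convex program*
$$\min_{q\in\mathcal P}\ \int L\,dq+\omega J(q)-r\omega H(q)\tag{2}$$
*has a unique solution $q_*$. The minimizers of $f$ are the translates $q_*^a$, and the only optimal action at $q_*^a$ is $a$.*
2. *As $\kappa\downarrow0$, any optimal cycles $(q_\kappa,T_\kappa)$ satisfy $T_\kappa\to0$ and $\inf_a\|q_\kappa-q_*^a\|\to0$.*
3. *When $\kappa=0$, every belief process from $p\in\mathcal P$ costs at least $\omega H(p)+f(q_*)/r$. If $p$ is a mixture of translates of $q_*$, this bound is attained by*
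$$P_t=q_*^{A_t},\qquad a_t=A_t,$$
*where $(A_t-A_0)$ is independent of $A_0$ and has the same law as $Z$. If $Z$ has an exponential moment, every optimal belief process from such a prior has this form.*

The proof is in Appendix C. Part 3 separates the roles of the primitives. Preferences and information costs determine the distribution of errors. The shocks alone determine the law of the action's increments.

In Barilla's symmetric binary problem, the limit action switches between two values at exactly the rate at which the state does. Theorem 3 shows that this equality of laws is the feature that survives with a continuum of states. The lumpiness is inherited from the binary state.

### 5.3 Brownian states

Suppose $\Pi=0$ and $\Sigma$ is nonsingular. By Lemma 1, $\psi=\sqrt{q_*}$ minimizes
$$\int \big(2\omega\,\nabla\psi^\top\Sigma\nabla\psi+L\psi^2+r\omega\,\psi^2\log\psi^2\big)\qquad\text{subject to }\int\psi^2=1 .$$
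It is therefore the ground state of a logarithmic Schrödinger equation. In the sense of distributions,
$$-2\omega\,\nabla\!\cdot(\Sigma\nabla\psi)+L\psi+r\omega\,\psi\log\psi^2=f(q_*)\,\psi .\tag{3}$$
The loss is the potential, and $\omega\Sigma$ controls the kinetic term. At $r=0$ the equation is linear.

Two examples with $d=1$ and $\Sigma=\sigma^2$ can be checked directly.

- If $L(x)=x^2$, then $q_*$ is Gaussian, and its variance $s$ solves $2s^2=r\omega s+\omega\sigma^2$.
- If $L(x)=4\omega\sigma^2\tanh^2x+2r\omega\log\cosh x$, then $q_*$ is the logistic density $\frac12\operatorname{sech}^2x$.

In both cases the action is a Brownian motion with variance rate $\sigma^2$.

## 6 Price setting: an illustrative example

Let $\theta_t$ be a firm's ideal log price and $a_t$ its posted log price. Suppose that $\kappa=0$, that $Z$ has an exponential moment, and that the firm is in the stationary regime of Theorem 3.

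**Stickiness.** If the ideal price has a Brownian component, so does the posted price. No loss function and no price of information makes it sticky. If instead shocks arrive at Poisson times, the price changes at Poisson times with independent sizes, as in Calvo (1983). Its frequency and size distribution are those of the shocks.

**Selection.** The firm is nevertheless not adjusting at random. For compound Poisson shocks and a fixed shape $q$, a formal expansion of (1) in $T$ gives the hazard
$$\frac{q(y-z)}{q(y)}\,\Pi(dz)$$
of a revision $z$ at gap $y$. This is a generalized hazard in the sense of Caballero and Engel (2007). It favors revisions that move the gap to where $q$ is large, yet it averages to $\Pi$ over gaps.

**Identification.** Statistics of price changes, such as their frequency and kurtosis, carry no information about $\omega$ or $L$. Data on gaps do. With Brownian shocks and given $(r,\Sigma)$, equation (3) recovers $L/\omega$, up to a constant, wherever the gap density is positive.

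## 7 Extensions and Discussion

**Discrete time.** Let $(\theta_n)$ be a random walk with $\theta_0\sim p\in\mathcal P$. Its increment law $\nu$ has a continuous positive density and $M(\nu)<\infty$. Write $I(q):=H(q*\nu)-H(q)$. In the standard model, the DM updates every period with no fixed cost. She minimizes $\mathbb E\sum_{n\ge0}\delta^n[\ell(q_n)+\delta C(F_{n+1})]$, where $\delta\in(0,1)$.

The undiscounted version is the causal rate-distortion problem. Call $(a_n)_{n\ge1}$ *causal* if, for each $n$, the shocks after date $n$ are independent of the states and actions up to $n$. Let $R(D)$ be the infimum of
$$\limsup_{N\to\infty}\frac1N\,\mathrm{MI}(\theta_1,\dots,\theta_N;\,a_1,\dots,a_N)$$
over causal actions with $\limsup\frac1N\sum_{n=1}^N\mathbb EL(\theta_n-a_n)\le D$. Here $\mathrm{MI}$ denotes mutual information.

**Theorem 4.**

1. *The function $\int L\,dq+\delta\omega I(q)-(1-\delta)\omega H(q)$ has a unique minimizer $q_\delta$ on $\mathcal P$. From every prior, under every optimal policy, $\|q_n-q_\delta^{A_n}\|\to0$ almost surely for some adapted $A_n$. If $\nu$ has an exponential moment, the conditional law of $A_{n+1}-A_n$ converges weakly to $\nu$ almost surely.*
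2. *For every $D>\min L$,*
$$R(D)=\inf\Big\{H(q*\nu)-H(q):\ q\in\mathcal P,\ \int L\,dq\le D\Big\}.$$

For quadratic loss, applying the entropy power inequality to this formula returns the lower bound of Kostina and Hassibi (2019) for random walks.

**Scope.** The argument needs both the loss and the shocks to be invariant under translation. Mean reversion rescales beliefs and breaks the identity behind Definition 1.

Convergence from arbitrary priors is proved for every $\kappa>0$, and for $\kappa=0$ in discrete time. For $\kappa=0$ in continuous time, I characterize optimal policies only from mixtures of translates of $q_*$. Theorems 2 and 3 describe the limit $t\to\infty$ followed by $\kappa\to0$, and I do not prove that these limits commute.

**Conclusion.** The tractability of random walk tracking problems comes from translation invariance, and does not require Gaussian shocks or quadratic losses. In the long run the DM chooses a distribution of errors and a frequency of updates, and her revisions reproduce the law of the shocks. An informational theory of sticky actions with diffusive fundamentals must therefore add some ingredient that this model lacks.

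# Appendix

## A Preliminaries

Measures converge weakly unless a norm is shown, and hats denote characteristic functions. Relative entropy is jointly lower semicontinuous (lsc), so mutual information is lsc in the joint law. Call $q$ *centered* if $0$ is an optimal action at $q$. In that case $M(q)\le K(\ell(q)+K)$.

For a Lévy process, $\mathbb E|Z_1|^\beta<\infty$ implies $\mathbb E\sup_{s\le1}|Z_s|^\beta<\infty$ (Sato, 1999, Theorem 25.18). Hence $\mathbb E\sup_{s\le t}|Z_s|^\beta$ grows at most polynomially in $t$, and for every prior in $\mathcal P$,
$$\mathbb E\sup_{t\ge0}e^{-rt}(1+|\theta_t|^\beta)<\infty.\tag{4}$$
In particular, never updating has finite cost, so $V<\infty$ on $\mathcal P$.

**Lemma A.1.**

(a) *$\ell$ is lsc, $\ell(q*m)\ge\ell(q)$, and $\ell(q*\nu_t)\to\infty$ as $t\to\infty$.*

(b) *There is $K_0$ such that $\omega H(q)\le\ell(q)/(2r)+K_0$ and $H(q)\le M(q)+K_0$ whenever $M(q)<\infty$.*

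(c) *If $q_j\to q$ and $\sup_jM(q_j)<\infty$, then $\limsup H(q_j)\le H(q)$. If moreover $H(q_j)\to H(q)>-\infty$, then $\|q_j-q\|\to0$.*

(d) *$I_t(q)$ is convex and translation invariant in $q$, and lsc in $(q,t)$. For $q\in\mathcal P$, the map $t\mapsto H(q*\nu_t)$ is continuous, nondecreasing and concave.*

(e) *If $Z$ has an exponential moment and a probability measure $\lambda$ satisfies $\hat\lambda=\hat\nu_t$ near $0$, then $\lambda=\nu_t$.*

*Proof.* (a) Let $q_j\to q$ with $\ell(q_j)$ bounded. Tightness and the growth of $L$ keep the optimal actions bounded. Passing to a convergent subsequence of actions gives $\ell(q)\le\liminf\ell(q_j)$. The same argument shows that optimal actions exist. The second claim holds because $q*m$ is an average of translates of $q$.

If $\ell(q*\nu_{t_j})\ge\ell(\nu_{t_j})$ stayed bounded along $t_j\to\infty$, suitable translates of the $\nu_{t_j}$ would be tight. Then $|\hat\nu_1|^{t_j}\ge1/2$ for all $j$ on a fixed neighborhood of $0$. So $|\hat\nu_1|=1$ there, and $Z$ would be deterministic.

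(b) Use $\mathrm{KL}(q\|\gamma)\ge0$ with $\gamma\propto e^{-L(\cdot-a)/(2r\omega)}$, where $a$ is optimal at $q$, and with $\gamma\propto e^{-|x|^\beta}$.

(c) For $\varepsilon>0$, the function $\varepsilon M-H$ is a relative entropy plus a constant, hence lsc. Letting $\varepsilon\downarrow0$ gives the first claim. For the second, put $m_j=(q_j+q)/2$. The first claim gives
$$\tfrac12\mathrm{KL}(q_j\|m_j)+\tfrac12\mathrm{KL}(q\|m_j)=H(m_j)-\tfrac12H(q_j)-\tfrac12H(q)\to0,$$
and Pinsker's inequality concludes.

(d) $I_t(q)$ is the mutual information of the channel $z\mapsto q^z$ with input law $\nu_t$. It is therefore nonnegative, convex in $q$, and jointly lsc. Convexity and invariance give $I_t(q*\nu_s)\le I_t(q)$. Thus $H(q*\nu_t)$ has nonnegative and nonincreasing increments, so it is concave. Continuity at $0$ follows from (c).

(e) Since $\hat\lambda$ is smooth near $0$, $\lambda$ has the same moments as $\nu_t$. A law with an exponential moment is determined by its moments. ∎

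**Lemma A.2.** *An optimal policy exists from every prior, and*
$$V(q)=\min_{\tau\in[0,\infty],\ F\in\mathcal B(q*\nu_\tau)}\Big\{\int_0^\tau e^{-rs}\ell(q*\nu_s)\,ds+e^{-r\tau}\Big(\kappa+C(F)+\int V\,dF\Big)\Big\}.\tag{5}$$
*From a prior in $\mathcal P$, every optimal policy attains this minimum almost surely at every step.*

*Proof.* I use the following result (Schäl, 1975; Feinberg, Kasyanov and Zgurovsky, 2016, Theorem 2.1). Consider a Markov decision problem with Polish state and action spaces, compact-valued upper hemicontinuous feasible sets, an lsc cost with values in $[0,\infty]$, and weakly continuous transitions. Then its minimal total cost is lsc and solves the Bellman equation, the minimum is attained, and a stationary optimal policy exists.

Take as states all beliefs, together with a costless absorbing state. Encode an action as $(\tau,N)$, where $N=e^{-r\tau}F$ is a subprobability measure on beliefs with barycenter $e^{-r\tau}q*\nu_\tau$. The next state is drawn from $N$, and the missing mass goes to the absorbing state. This transition is weakly continuous.

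Let $q_j\to q$ and let $(\tau_j,N_j)$ be feasible at $q_j$. Along a subsequence, $\tau_j\to\tau$. If $\tau=\infty$, then $N_j\to0$. Otherwise the barycenters are tight, so the $N_j$ are tight, and any limit is feasible at $q$. This gives compactness and upper hemicontinuity.

The one-step cost is
$$\int_0^\tau e^{-rs}\ell(q*\nu_s)\,ds+e^{-r\tau}\kappa+\omega\int\mathrm{KL}(q'\|q*\nu_\tau)\,N(dq').$$
It is lsc by Fatou's lemma, since the last two terms are nonnegative and vanish at $\tau=\infty$.

Finally, a policy that misses the minimum in (5) with positive probability costs strictly more than $V(p)<\infty$. ∎

## B Characterization of solutions: omitted proofs

### B.1 Optimal cycles: proof of Theorem 1

By Lemma A.1(a) and (b),
$$\Psi(q,T)\ \ge\ \frac{\ell(q)}{2r}-K_0+\frac{\kappa}{e^{rT}-1}.\tag{6}$$
So $W$ is finite. Define
$$G(q,\tau):=(1-e^{-r\tau})\big(\Psi(q,\tau)-W\big)\ge0\quad\text{for }\tau>0,\qquad G(q,0):=\kappa .$$
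By (6), $G(q,\tau)\ge\kappa e^{-r\tau}-(1-e^{-r\tau})(K_0+W)$. Hence there is $\bar\tau>0$ such that
$$G(q,\tau)\ge\kappa/2\qquad\text{for all }q\in\mathcal P\text{ and }\tau\le\bar\tau.\tag{7}$$

Experiments of finite cost at a belief in $\mathcal P$ have their posteriors in $\mathcal P$ almost surely. Substituting $V=U+\omega H+W$ in (5) gives, for $q\in\mathcal P$,
$$U(q)=\min_{\tau,F}\Big\{G(q,\tau)+e^{-r\tau}\int U\,dF\Big\},\tag{8}$$
where $F$ ranges over experiments of finite cost in $\mathcal B(q*\nu_\tau)$. The functions $V$ and $U$ are translation invariant.

**Step 1: compactness.** *If $G(q_j,T_j)\to0$, then after translating the $q_j$ and passing to a subsequence, $\|q_j-q\|\to0$ and $T_j\to T\in(0,\infty]$, where $(q,T)$ minimizes $\Psi$.*

By (7), $T_j>\bar\tau$ eventually, so $\Psi(q_j,T_j)\to W$. Center each $q_j$. By (6), $M(q_j)$ is bounded. Also $\omega H(q_j)\ge-\Psi(q_j,T_j)$ is bounded below. Along a subsequence, therefore, $q_j\to q\in\mathcal P$ and $T_j\to T\in[\bar\tau,\infty]$.

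The loss term, the update cost term and the entropy term of $\Psi$ are each lsc along this sequence, by Lemma A.1. Hence $\Psi(q,T)=W$, and each term converges. In particular $H(q_j)\to H(q)$, and Lemma A.1(c) gives convergence in norm.

Applying this to a minimizing sequence shows that optimal cycles exist.

**Step 2: $U\ge0$.** Follow an optimal policy from $p\in\mathcal P$. Its cost is finite and $\kappa>0$, so $t_n\to\infty$ almost surely.

Realize each experiment $F\in\mathcal B(p')$ by a signal $q'$ whose conditional law given the current state $\theta$ is $\frac{dq'}{dp'}(\theta)F(dq')$. Then $q_n$ is the conditional law of $\theta_{t_n}$ given $\mathcal F_n$. By (4) and dominated convergence,
$$\mathbb E\big[e^{-rt_n}(1+M(q_n))\big]=\mathbb E\big[e^{-rt_n}(1+|\theta_{t_n}|^\beta)\big]\to0,$$
where terms with $t_n=\infty$ are zero.

Since $V\ge0$, Lemma A.1(b) gives $U\ge-K_1(1+M)$ for a constant $K_1$. The discounted negative parts of $U(q_n)$ are thus integrable, and we may iterate (8) using $G\ge0$:
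$$U(p)\ge\mathbb E\big[e^{-rt_n}U(q_n)\big]\ge-K_1\,\mathbb E\big[e^{-rt_n}(1+M(q_n))\big]\to0 .$$

An optimal cycle $(q,T)$ costs $W+\omega H(q)$ from $q$. So $U(q)=0$, and following the cycle is optimal. Conversely, if $U(p)=0$, then (8) gives $G(p,\tau)=0$ for some $\tau$, so $p$ is an optimal shape. This proves parts 2 and 3.

**Step 3: $\tau=\infty$ never attains the minimum in (5) on $\mathcal P$.** Suppose it does at $q$. Compare it with updating at time $t$ to translates of $q$. This yields
$$\frac{\ell(q*\nu_t)}r\le\int_t^\infty e^{-r(s-t)}\ell(q*\nu_s)\,ds\le\kappa+\omega H(q*\nu_t)-\omega H(q)+V(q).$$
By Lemma A.1(b), $\ell(q*\nu_t)$ is then bounded in $t$, contradicting Lemma A.1(a). Together with Step 2, this shows that optimal cycles have finite periods.

**Step 4: the period.** $W$ is a minimum of affine functions of $\kappa$, hence concave in $\kappa$. Each optimal cycle supplies the supergradient $1/(e^{rT}-1)$. So $T$ is unique wherever $W$ is differentiable, which is everywhere outside a countable set. ∎

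### B.2 Convergence: proof of Theorem 2

Part 1 follows from Lemma A.2 and Step 3 above. The rest uses two lemmas. Call a belief *simple* if it has a bounded density with compact support.

**Lemma B.1.** *For every $\varepsilon>0$ there is a simple $\mu$ with $U(\mu)\le\varepsilon$.*

*Proof.* Let $(q,T)$ be an optimal cycle. Run it from $\theta_0\sim q$ using the signals (1), and let $Y_n$ be the gap just before the $n$-th update. Put $E_j=\{x:|x|\le j,\ q(x)\le j\}$ and $\mu_j=q(\cdot\mid E_j)$.

From the prior $\mu_j$, use the same signal kernels and the same actions. The resulting joint law is the original one conditioned on $\{\theta_0\in E_j\}$. So the expectation of any nonnegative variable is multiplied by at most $1/q(E_j)$.

Under any prior, the mutual information acquired at the $n$-th update is at most $\mathbb E\,\mathrm{KL}(k(\cdot\mid Y_n)\|\nu_T)$. Under the prior $q$, this expectation equals $I_T(q)$. Losses and fixed costs are also nonnegative. Therefore $V(\mu_j)\le V(q)/q(E_j)$.

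Since $q\log q$ is integrable, $H(\mu_j)\to H(q)$. Hence $\limsup U(\mu_j)\le U(q)=0$. ∎

**Lemma B.2.** *Suppose Assumption 2 holds. For every simple $\mu$ and every $\tau^*>0$, there is $\alpha\in(0,1)$ such that, for each finite $\tau\ge\tau^*$,*
$$\nu_\tau=\alpha\,\mu*\rho+(1-\alpha)\rho'$$
*for some probability measures $\rho,\rho'$.*

*Proof.* Write $Z=Y+Y'$ with independent Lévy processes, where $Y$ is either a nonsingular Brownian motion or a compound Poisson process with a bounded jump density $g$.

In the first case, the density of $Y_{\tau^*}$ is bounded below on every ball. In the second, $g*g$ is continuous and positive on some ball. So $g^{*2j}$ is continuous and positive on a ball $j$ times as wide, and the law of $Y_{\tau^*}$ dominates a positive multiple of $g^{*2j}$.

In both cases the law of $Y_{\tau^*}$ dominates $\alpha\mu^z$ for some $z$ and some $\alpha\in(0,1)$. Convolve with the law of the independent variable $Z_\tau-Y_{\tau^*}$. ∎

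**Proof of part 2.** Fix an optimal policy. Put $U_n=U(q_n)$ and $\bar U_n=\mathbb E[U_{n+1}\mid\mathcal F_n]$. By (8),
$$U_n=G(q_n,\tau_n)+e^{-r\tau_n}\bar U_n,\tag{9}$$
and $\bar U_n$ is the minimum of $\int U\,dF$ over experiments of finite cost at $q_n*\nu_{\tau_n}$.

Splitting into translates of $q_n$ is one such experiment, so $\bar U_n\le U_n$. Thus $U_n$ is a nonnegative supermartingale. It converges almost surely to a finite limit $U_\infty$. Also $\mathbb E\sum_n(U_n-\bar U_n)\le U(p)$, so $U_n-\bar U_n\to0$ almost surely.

Fix $0<\varepsilon<B$ and set $\tau^*=\min\{\bar\tau,\kappa/(4rB)\}$. Take $\mu$ from Lemma B.1 and $\alpha$ from Lemma B.2. There are two cases.

*Short waits.* If $\tau_n<\tau^*$ and $U_n\le B$, then (7) and (9) give
$$U_n-\bar U_n=G(q_n,\tau_n)-(1-e^{-r\tau_n})\bar U_n\ge\kappa/2-r\tau^*B\ge\kappa/4 .$$

*Long waits.* If $\tau_n\ge\tau^*$, then
$$q_n*\nu_{\tau_n}=\alpha\,\mu*(q_n*\rho)+(1-\alpha)\,q_n*\rho' .$$
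So some experiment leads to a translate of $\mu$ with probability $\alpha$, and to a translate of $q_n$ otherwise. Its cost is finite because both shapes have finite entropy. Hence $\bar U_n\le\alpha\varepsilon+(1-\alpha)U_n$, that is,
$$U_n-\bar U_n\ge\alpha(U_n-\varepsilon).$$

On the event $\{\varepsilon<U_\infty<B\}$, these two bounds give $\liminf(U_n-\bar U_n)>0$. That event is therefore null. Since $\varepsilon$ and $B$ are arbitrary, $U_\infty=0$ almost surely.

By (9), $G(q_n,\tau_n)\le U_n\to0$. By Step 1 of B.1, every subsequence has a further subsequence that converges, after translations, to an optimal cycle. The period of that cycle is finite by Theorem 1. This proves part 2.

**Proof of part 3.** Translation is continuous in $L^1$. We can therefore choose $A_n$ measurably from a countable dense set so that $e_n:=\|q_n-q^{A_n}\|\to0$ almost surely.

Let $\lambda_n$ be the law of $A_{n+1}-A_n$ given $\mathcal F_n$. Since $\mathbb E[q_{n+1}\mid\mathcal F_n]=q_n*\nu_{\tau_n}$,
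$$\|q*\lambda_n-q*\nu_{\tau_n}\|\le e_n+\mathbb E[e_{n+1}\mid\mathcal F_n].$$
The right side tends to $0$ almost surely, by dominated convergence for conditional expectations along a filtration.

We have $\tau_n\to T$, and $\hat q\neq0$ near $0$. So $\hat\lambda_n\to\hat\nu_T$ near $0$. The sequence $(\lambda_n)$ is then tight, and by Lemma A.1(e) its only limit point is $\nu_T$. ∎

## C Information acquisition without fixed cost

By Lemma A.1(d), $I_t(q)/t$ increases to $J(q)$ as $t\downarrow0$, and $J$ is convex and lsc. The same monotonicity gives
$$q_j\to q,\ \ h_j\downarrow0\quad\Longrightarrow\quad\liminf_j I_{h_j}(q_j)/h_j\ge J(q).\tag{10}$$
Indeed, the left side is at least $I_h(q)/h$ for every fixed $h>0$.

### C.1 Entropy growth: proof of Lemma 1

*Upper bound.* As in Lemma A.1(d), the entropy added to $q$ by a sum of independent shocks is at most the sum of the entropies they add separately.

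For the Gaussian part, de Bruijn's identity (Stam, 1959) states that entropy grows at rate $\Phi_\Sigma/2$ along the heat flow with covariance $\Sigma$. Apply it after smoothing $q$ by a small nonsingular Gaussian, and remove the smoothing by lower semicontinuity. Since $\Phi_\Sigma$ is convex and translation invariant, it decreases under convolution. The Gaussian part therefore adds at most $t\Phi_\Sigma(q)/2$.

Next consider a shock that has law $m$ with probability $s$ and is zero otherwise. Using $q$ as the reference measure, it adds at most $s\int\mathrm{KL}(q^z\|q)\,m(dz)$. The jump part of $Z_t$ is a weak limit of constants plus finite sums of independent shocks of this kind, whose measures $sm$ sum to at most $t\Pi$. By lower semicontinuity it adds at most $t\int\mathrm{KL}(q^z\|q)\,\Pi(dz)$.

*Lower bound.* With $q_t=q*\nu_t$, we have $I_t(q)=\int\mathrm{KL}(q^z\|q_t)\,\nu_t(dz)$. Let $0\le\chi\le1$ be smooth, equal to $1$ near $0$, and supported in $\{|z|\le\varepsilon\}$.

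For smooth compactly supported $g$ with $g(0)=0$, the ratio $t^{-1}\int g\,d\nu_t$ converges to the generator of $Z$ applied to $g$ at $0$ (Sato, 1999, Theorem 31.5). Consequently $\nu_t/t\to\Pi$ vaguely away from $0$, and
$$\int\chi z\,d\nu_t=O(t),\qquad \frac1t\int\chi zz^\top d\nu_t\to\Sigma_\varepsilon:=\Sigma+\int\chi zz^\top d\Pi .$$

Split $I_t(q)/t$ using the weights $1-\chi$ and $\chi$. By joint lower semicontinuity of $\mathrm{KL}$, the first part has lower limit at least $\int(1-\chi)\mathrm{KL}(q^z\|q)\,d\Pi$.

For the second part, use $\mathrm{KL}(m\|m')\ge\int g\,dm-\int(e^g-1)\,dm'$ with $g=z\cdot\varphi$ and $\varphi\in C_c^\infty$. Taylor expansion gives
$$\mathrm{KL}(q^z\|q_t)\ge z\cdot\!\int\varphi\,d(q-q_t)+\int z^\top D\varphi\,z\,dq-\frac12\int(z\cdot\varphi)^2dq_t-O(|z|^3).$$
The second part therefore has lower limit at least
$$\int\Big[\operatorname{tr}(\Sigma_\varepsilon D\varphi)-\tfrac12\varphi^\top\Sigma_\varepsilon\varphi\Big]dq-O(\varepsilon).$$
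Let $\varepsilon\downarrow0$, and then take the supremum over $\varphi$. ∎

### C.2 Vanishing fixed costs: proof of Theorem 3

**Part 1.** The objective in (2) is finite somewhere, since concavity gives $J(q*\nu_s)\le I_s(q)/s<\infty$ for $q\in\mathcal P$. By Lemma A.1(b), a minimizing sequence has bounded moments $M$. Each term is lsc along it, so a solution exists. It is unique because $J$ is convex and $-H$ is strictly convex.

Now $f(q)$ is the minimum over $a$ of the objective evaluated at $q^{-a}$. So the minimizers of $f$ are the translates of $q_*$. If $a$ is an optimal action at $q_*$, then $q_*^{-a}$ also solves (2), which forces $a=0$.

**Part 2.** Write $\Psi_\kappa$ and $W_\kappa$ to show the dependence on $\kappa$. The concave continuous function $s\mapsto H(q*\nu_s)$ has right derivative $J(q*\nu_s)$. Integrating by parts gives
$$\Psi_\kappa(q,T)=\frac{\kappa}{e^{rT}-1}+\frac1{1-e^{-rT}}\int_0^Te^{-rs}f(q*\nu_s)\,ds.\tag{11}$$
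Thus $W_\kappa\ge f(q_*)/r$. Also $\int L\,d(q_**\nu_s)\to\ell(q_*)$ as $s\downarrow0$, by dominated convergence. The definition of $\Psi$ then gives $\Psi_\kappa(q_*,\sqrt\kappa)\to f(q_*)/r$. Hence $W_\kappa\to f(q_*)/r$.

Take $\kappa_j\downarrow0$ and centered optimal cycles $(q_j,T_j)$. As in Step 1 of B.1, a subsequence converges to some $(q,T)\in\mathcal P\times[0,\infty]$, with $M(q_j)$ bounded.

Suppose $T>0$. Lower semicontinuity gives $\Psi_0(q,T)\le f(q_*)/r$. By (11), $q*\nu_s$ is then a translate of $q_*$ for almost every $s<T$. So $|\hat q|\,|\hat\nu_1|^s$ does not depend on such $s$. This forces $|\hat\nu_1|=1$ near $0$, contradicting Assumption 1. Hence $T=0$.

Finally,
$$W_{\kappa_j}\ge\frac{\ell(q_j)}r+\frac{\omega I_{T_j}(q_j)}{e^{rT_j}-1}-\omega H(q_j).$$
By Lemma A.1 and (10), the three terms have lower limits at least $\ell(q)/r$, $\omega J(q)/r$ and $-\omega H(q)$. So $q$ minimizes $f$, and each term converges. Lemma A.1(c) gives $\|q_j-q\|\to0$.

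**Part 3.** Let $P$ be a belief process with $C_h(P)<\infty$, and put $b=e^{-rh}$. Inductively, $\mathbb EH(P_{jh})$ is finite for every $j$. The terms of $C_h(P)/\omega$ up to index $n$ sum to
$$H(p)+\sum_{j<n}b^j\,\mathbb E\big[bI_h(P_{jh})-(1-b)H(P_{jh})\big]-b^n\,\mathbb EH(P_{nh}).$$
We have $\mathbb EH(P_{nh})\le M(p*\nu_{nh})+K_0$, which grows polynomially in $n$. Letting $n\to\infty$ and writing $[t]=h\lfloor t/h\rfloor$, we obtain
$$\frac{C_h(P)}{\omega}\ge H(p)+\mathbb E\int_0^\infty e^{-rt}\Big[\frac{r\,I_h(P_{[t]})}{e^{rh}-1}-rH(P_{[t]})\Big]dt .$$

Let $h\downarrow0$. Since paths are càdlàg, $P_{[t]}\to P_t$ for almost every $t$. Apply Fatou's lemma, using (10) for the first term.

For the second term, write $-H=(M-H)-M$. The function $M-H$ is lsc and bounded below. The expectation $\mathbb EM(P_{[t]})=M(p*\nu_{[t]})$ converges to $\mathbb EM(P_t)$ and has a polynomial bound. It follows that the total cost of $P$ is at least
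$$\omega H(p)+\mathbb E\int_0^\infty e^{-rt}f(P_t)\,dt\ \ge\ \omega H(p)+f(q_*)/r.\tag{12}$$

Now suppose $p=q_**m$. Let $A_0\sim m$, and let $A-A_0$ be an independent copy of $Z$. Then $P_t=q_*^{A_t}$ is a belief process, and
$$C_h(P)=\omega\big(H(p)-H(q_*)\big)+\frac{\omega I_h(q_*)}{e^{rh}-1}.$$
Its total cost equals the right side of (12), so it is optimal.

Conversely, let $P$ be optimal from this prior. By (12), almost surely $P_t$ is a translate of $q_*$ for almost every $t$. The map $a\mapsto q_*^a$ is a homeomorphism onto a closed set. By right continuity, $P_t=q_*^{A_t}$ for all $t$, with $A$ adapted and càdlàg.

Let $\lambda$ be the law of $A_{t+s}-A_t$ given $\mathcal F_t$. The definition of a belief process gives $q_**\lambda=q_**\nu_s$. So $\hat\lambda=\hat\nu_s$ near $0$. If $Z$ has an exponential moment, Lemma A.1(e) gives $\lambda=\nu_s$. Hence $A-A_0$ is independent of $A_0$ and has the law of $Z$. ∎

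### C.3 Discrete time: proof of Theorem 4

**Part 1.** Existence and uniqueness of $q_\delta$ follow as in part 1 of C.2. Let $(1-\delta)W$ be the minimum value, and define
$$G(q):=\ell(q)+\delta\omega I(q)-(1-\delta)\big(\omega H(q)+W\big).$$
This function is nonnegative and vanishes exactly at the translates of $q_\delta$.

Lemma A.2 holds with the waiting time fixed at $1$, and (8) becomes
$$U(q)=G(q)+\delta\min_F\int U\,dF .$$
In Steps 1 and 2 of B.1, the fixed cost served only to keep waiting times away from $0$ and to ensure $t_n\to\infty$. Both properties now hold by construction, so these steps and Lemma B.1 carry over.

Since $\nu$ has a continuous positive density, it dominates a positive multiple of every simple belief. This replaces Lemma B.2. The argument of B.2 then applies, and only the case of long waits occurs.

**Part 2.** Let $\phi(D)$ denote the right side of the formula. It is finite and convex on $(\min L,\infty)$, hence continuous there.

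*Lower bound.* Take causal actions that meet the loss constraint and have a finite information rate. Let $q_n$ be the law of $\theta_n$ given $a_1,\dots,a_n$. By causality, the law of $\theta_n$ given $a_1,\dots,a_{n-1}$ is $q_{n-1}*\nu$. The chain rule gives
$$\mathrm{MI}(\theta_1,\dots,\theta_N;a_1,\dots,a_N)\ge\sum_{n=1}^N\mathbb E\big[H(q_{n-1}*\nu)-H(q_n)\big]=H(p)-\mathbb EH(q_N)+\sum_{n=0}^{N-1}\mathbb EI(q_n).$$
Here $\mathbb EH(q_N)\le H(p*\nu^{*N})=O(\log N)$, because the $\beta$-th moment of $\theta_N$ grows polynomially.

Let $\bar q_N$ be the law of $\theta_n-a_n$, with $n$ uniform on $\{1,\dots,N-1\}$. It lies in $\mathcal P$, and $\limsup\int L\,d\bar q_N\le D$. By convexity and translation invariance of $I$, the last sum is at least $(N-1)I(\bar q_N)$. The information rate is thus at least $\phi(D+\varepsilon)$ for every $\varepsilon>0$. So $R(D)\ge\phi(D)$.

*Upper bound.* Take $q\in\mathcal P$ with $\int L\,dq<D$, and its simple truncations $\mu_j$ from Lemma B.1. Then $H(\mu_j)\to H(q)$, so Lemma A.1(c) gives $\limsup I(\mu_j)\le I(q)$. Also $\int L\,d\mu_j<D$ for large $j$.

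Fix such a $j$ and write $\nu=\alpha\mu_j+(1-\alpha)\rho'$ with $\alpha\in(0,1)$. From any translate of $p$, the DM can move in one period to a translate of $\mu_j$ with probability $\alpha$, and to a translate of $p$ otherwise. This costs a fixed, finite amount of information. After a geometric time she reaches a translate of $\mu_j$. From then on she follows the cycle with shape $\mu_j$, taking the action $a$ at the belief $\mu_j^a$.

Her average loss converges to $\int L\,d\mu_j$, and her average information converges to $I(\mu_j)$. Given past signals, each signal depends only on the current state, and actions are functions of signals. So the mutual information between states and actions is at most the total information acquired.

Hence $R(D)\le I(q)$ for every $q\in\mathcal P$ with $\int L\,dq<D$. Continuity of $\phi$ gives $R(D)\le\phi(D)$. ∎
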